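# Envy within a factor of two, by cut and choose

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arunachaleswaran, Barman, Kumar and Rathi showed that a cake can be divided in polynomial time into connected pieces so that no agent values another's piece more than $2+o(1)$ times her own. We give a proof of a few lines. Agents arrive one at a time and displace one another until two of them share a favorite piece, which they divide by cut and choose. This gives the factor $2$ with no error term, using only $n-1$ cuts. Separately, we give a short proof of the Nash welfare guarantee that accompanies their theorem.

## 1. Introduction

### The model

The cake is $[0,1]$. Each of $n$ agents $a$ has a valuation $v_a$ on intervals that is nonnegative, additive and normalized by $v_a([0,1])=1$. Valuations are also divisible: every interval has a prefix worth any prescribed fraction of its value. Intervals that share only an endpoint count as disjoint.

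An *allocation* is a partition of the whole cake into intervals $I_1,\dots,I_n$, where agent $a$ receives $I_a$. It is *$\alpha$-envy-free* if
$$v_a(I_b)\le \alpha\, v_a(I_a)\qquad\text{for all } a,b.$$
Its *Nash welfare* is $\big(\prod_a v_a(I_a)\big)^{1/n}$.

Algorithms use Robertson–Webb queries. An *evaluation* returns $v_a([x,y])$. A *cut query*, given $a$, $x$ and a value $t$, returns the leftmost $y$ with $v_a([x,y])=t$. We also treat piecewise-constant densities given explicitly by rational numbers.

### Previous results

A $1$-envy-free allocation always exists [11]. For $n\ge3$, however, no finite protocol finds one [12], and the problem is PPAD-complete for piecewise-constant densities [7].

The main theorem of Arunachaleswaran, Barman, Kumar and Rathi is the following.

> **[1, Theorem 3].** For every constant $\varepsilon\in(0,1/3]$, a $(2+9\varepsilon/n)$-envy-free allocation can be computed in polynomial time.

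Their algorithm also approximates the maximum Nash welfare within a factor $3+5/n$ [1, Theorem 4].

Barman and Kulkarni [2] gave a second proof of the factor $2+o(1)$, together with additive envy $1/4+o(1)$. These are the only proofs of the multiplicative bound that I know, and I know of no better factor in polynomial time. The short algorithm of Goldberg, Hollender and Suksompong [6] achieves additive envy $1/3$, but it may leave an agent with nothing, so it gives no multiplicative bound.

The proofs in [1] and [2] both have four parts.

1. Grow a partial allocation in small increments with a moving knife, keeping the additive envy small.
2. Ensure that at most $n$ gaps remain. In [1] this uses a case analysis over two knife directions. In [2] it uses a second growth phase with envy-cycle elimination.
3. Attach the gaps to distinct pieces.
4. Bound every agent's value from below, to convert additive error into multiplicative error.

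### What is new

**Theorem 1.** *A $2$-envy-free allocation can be computed with $n-1$ cut queries, at most $n(n-1)$ evaluations, and $O(n^3)$ further operations. For piecewise-constant densities, the running time is polynomial in the input length.*

This implies the theorem of [1] and removes its error term. The proof, in Section 2, uses none of the four parts above and no outside result. The whole cake is allocated at all times, and no cut is ever moved or undone.

The two later sections are supplements. Section 3 recovers the simultaneous envy and Nash welfare guarantee of [1], using a simplified form of their algorithm. Section 4 shows that the proof of Theorem 1 gives the factor $3$ when the cake is any connected graph.

The ingredients of the proof are familiar. Cut and choose is classical, and admitting agents one at a time goes back to Fink [5]. The chain of displacements is an alternating path, as in bipartite matching. Related reassignment arguments appear in [9], [10] and [4].

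## 2. Proof of Theorem 1

At every moment the cake is partitioned into intervals, called *pieces*, which have distinct owners. A *favorite* of an agent is a current piece of maximum value to her.

> **Algorithm.** Give the whole cake to agent $1$. Then admit agents $2,\dots,n$, one per round. A round starts with the newcomer *waiting*.
>
> 1. The waiting agent points to one of her favorites, $P$.
> 2. If $P$ is not a favorite of its owner, the waiting agent takes $P$, and the former owner becomes the waiting agent. Return to Step 1.
> 3. Otherwise $P$ is a favorite of both agents. One cuts it into two intervals of equal value to her, the other chooses the one she prefers, and the cutter takes the remaining one. The round ends.

**Every round ends.** Until Step 3, the pieces do not change, so neither do anyone's favorites. Each displacement in Step 2 increases by one the number of pieces that are favorites of their owners. A round that starts with $k$ pieces therefore reaches Step 3 after at most $k$ displacements.

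**Every owner always has at least half the value of her favorite.** This holds at the start. In Step 2, the new owner receives a favorite. In Step 3, each of the two agents receives at least half the value of what was her favorite. All other owners keep their pieces, and cutting a piece cannot increase the value of anyone's favorite.

After the last round every agent owns a piece, so the allocation is $2$-envy-free.

**Cost.** Each round uses one cut query. After the cut, each of the $n$ agents evaluates one new piece, and her value for the other follows by subtraction. There are $O(n^2)$ steps in all, and each takes $O(n)$ comparisons.

For piecewise-constant densities we also check the size of the numbers. The cut point $x$ in $[\ell,r]$ solves $2F(x)=F(\ell)+F(r)$, where $F$ is the cutter's piecewise-linear cumulative value function. Thus $x=p\ell+qr+s$, where the rationals $p,q,s$ depend only on three linear segments of $F$. Each cut therefore adds only polynomially many bits to a common denominator of all the cut points. ∎

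**Remarks.** The analysis is tight: three agents with uniform valuations receive $1/2$, $1/4$ and $1/4$.

Theorem 1 also recovers the additive bound of [6], because $v_a(I_b)\le2v_a(I_a)$ implies, for $a\ne b$,
$$v_a(I_b)-v_a(I_a)\le\tfrac13\big(v_a(I_b)+v_a(I_a)\big)\le\tfrac13 .$$

Finally, each agent receives at least $1/(2n-1)$. For comparison, Krumke et al. [8] showed that $1/(2n-2)$ is the best share that protocols with $n-1$ cuts can guarantee in their model, with no constraint on envy.

## 3. The accompanying Nash welfare bound

I do not claim the Nash welfare factor $3+o(1)$ for the algorithm of Section 2. To obtain it together with envy $2+o(1)$, we keep the moving knife and the final counting argument of [1], and make two simplifications. A parity rule replaces the case analysis that controls the gaps. Multiplicative increments remove the conversion of additive errors.

**Theorem 2.** *For $\varepsilon\in(0,1]$, one can compute, in time polynomial in $n$ and $1/\varepsilon$, a $2(1+\varepsilon)$-envy-free allocation whose Nash welfare is within a factor $(1+\varepsilon)(3-1/n)$ of the maximum.*

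For $\varepsilon\le1/(3n)$ the welfare factor is less than $3$. Thus a single allocation meets both guarantees of [1].

**Proof.** Maintain a partition of the cake into intervals, always numbered $1,2,\dots$ from left to right. Each interval is either *free* or *held* by an agent, and each agent holds at most one. Agent $a$ has a *target* $t_a$. Initially the cake is one free interval and every target is $1/(3n)$.

While some free interval $Q$ is worth more than $t_a$ to some agent $a$, do the following.

1. Each such agent $a$ marks a part of $Q$ worth exactly $t_a$ to her: **a prefix if $Q$ has an odd number, and a suffix if it has an even number.** (A suffix is marked by cutting off a prefix worth $v_a(Q)-t_a$.)
2. An agent $b$ whose marked part is shortest takes that part, frees her old interval if she has one, and multiplies $t_b$ by $1+\varepsilon$.
3. Merge adjacent free intervals.

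Two properties hold after every iteration.

*(i) A held interval is worth at most $t_a$ to each agent $a$, and exactly $t_b/(1+\varepsilon)$ to its holder $b$.* This is because the shortest marked part is chosen and targets never decrease.

*(ii) There are at most $2n$ intervals.* An iteration makes one cut. If it raised the number of intervals from $2n$ to $2n+1$, then nothing was merged, so the newly held interval has an odd number by the rule in Step 1. But at least $n+1$ of the $2n+1$ intervals are free, and no two of these are adjacent. They must then occupy all the odd positions, a contradiction.

A target is raised only when it is below $1$, so there are $O(n\log(3n)/\varepsilon)$ iterations. For explicit densities and rational $\varepsilon$, the numbers have polynomial size as in Section 2.

At termination, every interval, free or held, is worth at most $t_a$ to each agent $a$. By (ii), $t_a\ge1/(2n)$. Hence every target has been raised, and every agent holds an interval. By (ii) again, one of the $n+1$ gaps before, between and after the held intervals is empty.

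Attach each free interval to the held neighbor that lies in the direction of this empty gap. Each held interval gains at most one free interval, so the resulting allocation satisfies
$$v_a(I_b)\le2t_a\le2(1+\varepsilon)\,v_a(I_a).$$

Now let $J_1,\dots,J_n$ be any allocation. Its $n-1$ cuts refine the at most $2n$ intervals in (ii) into at most $3n-1$ cells. If $J_a$ consists of $k_a$ cells, then $v_a(J_a)\le k_at_a\le(1+\varepsilon)k_av_a(I_a)$. By the inequality of arithmetic and geometric means,
$$\left(\prod_a\frac{v_a(J_a)}{v_a(I_a)}\right)^{1/n}\le(1+\varepsilon)\,\frac1n\sum_ak_a\le(1+\varepsilon)\Big(3-\frac1n\Big).\qquad∎$$

For the allocation of Theorem 1, the same count has at most $2n-1$ cells, each worth at most $2v_a(I_a)$ to agent $a$. Its Nash welfare is therefore within a factor $4$ of the maximum, as also follows from [1, Theorem 5].

## 4. Graphical cakes

Section 2 used the shape of the cake only to divide one piece between two agents. Suppose that two agents can always divide an admissible piece into two admissible pieces so that each gets at least $1/c$ of her value for it. Then the same proof, with $1/c$ in place of one half, gives a $c$-envy-free allocation for any number of agents.

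In a *graphical cake* [3], the resource consists of the edges of a connected graph. Edges may be subdivided, pieces must be connected, and pieces may share finitely many points. For arbitrary valuations, Yuen and Suksompong [13] obtained the factor $3+\varepsilon$ on stars and additive envy $1/2$ on general graphs.

**Corollary 3.** *Every graphical cake has a $3$-envy-free allocation with connected pieces.*

**Proof.** We use the following division lemma [13, Lemma 2], which extends one in [3]. Given a set of agents and a connected piece worth at least $\beta>0$ to one of them, the piece can be divided into two connected pieces so that the first is worth at least $\beta$ to some agent in the set and less than $2\beta$ to all of them.

In Step 3 of Section 2, the piece $P$ is a favorite of both agents, so it has positive value to both. Rescale their valuations so that $P$ is worth $1$ to each, and apply the lemma with $\beta=1/3$. Give the first piece to an agent who values it at least $1/3$. The other agent values the second piece at more than $1/3$. Thus we may take $c=3$. ∎

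## References

1. E. R. Arunachaleswaran, S. Barman, R. Kumar and N. Rathi. Fair and efficient cake division with connected pieces. WINE 2019. Theorem numbers refer to arXiv:1907.11019.
2. S. Barman and P. Kulkarni. Approximation algorithms for envy-free cake division with connected pieces. ICALP 2023. arXiv:2208.08670.
3. X. Bei and W. Suksompong. Dividing a graphical cake. AAAI 2021.
4. M. Feldman, S. Mauras and T. Ponitka. On optimal tradeoffs between EFX and Nash welfare. arXiv:2302.09633.
5. A. M. Fink. A note on the fair division problem. *Mathematics Magazine* 37 (1964).
6. P. W. Goldberg, A. Hollender and W. Suksompong. Contiguous cake cutting: hardness results and approximation algorithms. *Journal of Artificial Intelligence Research* 69 (2020).
7. Y. Kawase, B. Roy and M. A. Sanpui. PPAD-completeness of contiguous envy-free cake cutting with additive valuations. arXiv:2610.19690.
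8. S. O. Krumke, M. Lipmann, W. E. de Paepe, D. Poensgen, J. Rambau, L. Stougie and G. J. Woeginger. How to cut a cake almost fairly. ZIB-Report 02-23 (2002).
9. R. J. Lipton, E. Markakis, E. Mossel and A. Saberi. On approximately fair allocations of indivisible goods. EC 2004.
10. E. Segal-Halevi, A. Hassidim and Y. Aumann. Waste makes haste: bounded time protocols for envy-free cake cutting with free disposal. arXiv:1511.02599.
11. W. Stromquist. How to cut a cake fairly. *American Mathematical Monthly* 87 (1980).
12. W. Stromquist. Envy-free cake divisions cannot be found by finite protocols. *Electronic Journal of Combinatorics* 15 (2008).
13. S. M. Yuen and W. Suksompong. Approximate envy-freeness in graphical cake cutting. arXiv:2304.11659.
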